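\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\V}{{\sf V}}
\newcommand{\W}{{\sf W}}
\newcommand{\A}{{\sf A}}
\newcommand{\Nil}{{\sf N}}
\newcommand{\LIE}{{\sf Lie}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Vb}{\overline{\V}}
\newcommand{\slt}{\mathfrak{sl}}
\newcommand{\into}{\hookrightarrow}
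\newcommand{\IMP}{\Rightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Balanced linear theories and Beth companions]{Balanced linear theories and Beth companions of varieties of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lawvere asked which algebraic theories have a balanced category of models, that is, one in which all epimorphisms are surjective. We study this question for linear theories (equivalently, operads in vector spaces), and answer it for all finitely based theories of Lie algebras in characteristic zero.

For general linear theories we find a numerical obstruction. In particular, a balanced variety of non-associative algebras is either solvable or has codimensions bounded below by the Bell numbers, and this is optimal up to an exponential factor. The obstruction settles Lawvere's question for the variety generated by any finite-dimensional algebra in characteristic zero.

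A finitely based variety of Lie algebras is shown to be balanced if, and only if, after passing to the algebraic closure, it contains all abelian extensions of the members of its prime subvarieties. When this condition fails, there is no Beth companion. We also determine all varieties of Lie algebras that admit a strong Beth companion.
\end{abstract}

\maketitle

\section{Introduction}

Whether a homomorphism is epic depends on the variety in which it is considered. Take the inclusion
\[
\slt_2[t]\into \slt_2[t,t^{-1}]
\]
over a field of characteristic zero. It is not epic in the variety of all Lie algebras, where epimorphisms are surjective~\cite{Rei70}. We will see that it is epic in the variety $\W$ generated by $\slt_2$. Between the two lies the variety $\A\W$ of Lie algebras that have an abelian ideal with quotient in $\W$, and there all epimorphisms are surjective again. Thus the property of being \emph{balanced}, which for a variety amounts to the surjectivity of epimorphisms, is sensitive to small changes of the theory.

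The problem of characterising the algebraic theories with a balanced category of models goes back to Lawvere \cite[p.~57]{Law68}. Di Liberti and Reggio~\cite{DLR26} have raised a complementary question: when can a category that is not balanced be replaced by a \emph{Beth companion}, a balanced mono-reflective subcategory closed under directed colimits? This paper treats both questions for \emph{linear} theories, which consist of multilinear identities between multilinear operations on a vector space. In characteristic zero, every variety of algebras with multilinear operations is of this kind. We assume characteristic zero in this introduction only.

Section~\ref{s:prelim} fixes the terminology. In Section~\ref{s:growth} we show that balanced linear theories are either close to solvable or very large. Write $c_n(\V)$ for the dimension of the space of multilinear terms of $\V$ in $n$ variables, and $B_n$ for the number of partitions of an $n$-element set. If $\V$ is a balanced variety of algebras with one binary operation, and is not solvable, then
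\[
c_{n+1}(\V)\geq B_n \quad\text{for all } n
\]
(Theorem~\ref{t:Bell}). A version for arbitrary signatures tells exactly which finite-dimensional algebras generate a balanced variety (Theorem~\ref{t:fd}).

Sections~\ref{s:ample}--\ref{s:main} contain the classification for Lie algebras. Call a non-trivial variety \emph{prime} if the bracket of two multilinear polynomials in disjoint variables is an identity only when one of the two is. Over an algebraically closed field, our main result (Theorem~\ref{t:main}) states that for every finitely based variety $\V$ of Lie algebras,
\begin{align*}
\V \text{ is balanced} \ &\Longleftrightarrow \ \V \text{ admits a Beth companion}\\
&\Longleftrightarrow \ \A\W\subseteq\V \text{ for every prime } \W\subseteq \V.
\end{align*}
Over other fields, the last condition is tested after extending scalars. The finite basis is needed only to show that this condition is sufficient. (Whether all varieties of Lie algebras in characteristic zero are finitely based is the Specht problem; see \cite[Problem~8.9]{Dre26}.) With no finiteness assumption, it follows that the variety of all Lie algebras is the only non-trivial semiprime one that is balanced, and that a variety is solvable precisely when all its subvarieties are balanced (Corollaries~\ref{c:semiprime} and~\ref{c:hereditary}).

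In Section~\ref{s:strong} we prove that the varieties of Lie algebras with a \emph{strong} Beth companion are the variety of all Lie algebras and, for each $c$, the variety of all nilpotent Lie algebras of class at most $c$ (Theorem~\ref{t:strong}). Section~\ref{s:examples} gives examples, one of which shows that the bound by Bell numbers is optimal up to an exponential factor.

\subsubsection*{Epimorphisms that invert a variable}
Every non-surjective epimorphism constructed below comes from making an ideal divisible by a variable $t$. For associative rings, such maps are epic because inverses are unique. In general, $t$ is not an element of the algebra, and homomorphisms need not respect multiplication by it. We use instead that the difference of two homomorphisms agreeing on the smaller algebra takes values that are annihilated by the elements divisible by high powers of $t$. An identity of the variety gives a linear recurrence in the exponents of $t$, and the recurrence propagates this vanishing until the difference itself is zero.

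\subsubsection*{Related work}
General criteria for balancedness, in terms of the definability of all implicit operations of a suitable kind, are due to Bacsich, H\'ebert and Reggio \cite{Bac74,Heb93,Reg26}. The criteria given here refer only to the identities of the theory. Commutative monoids and commutative rings have no Beth companion~\cite{DLR26}. Carai, Kurtzhals and Moraschini~\cite{CKM26} proved, for their own notion of companion, that a variety of commutative monoids which has one is its own companion.

The closest precedents concern groups. P.~M.~Neumann~\cite{Neu67} proved that solvable varieties of groups are balanced, and recorded B.~H.~Neumann's example of an unbalanced variety. Products of varieties were studied by McKay~\cite{McK69} and Magidin~\cite{Mag98a}. Our sufficient conditions adapt the arguments of Neumann and McKay. The main new point is that they are necessary. The proof of this borrows Martindale's extended centroid \cite{Mar69,EMO75} and the idea, familiar from vertex algebras~\cite{DL93}, of dividing a product of generating series by a non-zero scalar series. The locally nilpotent epimorphisms it produces are reminiscent of Lazard's epimorphisms of zero-dimensional local rings~\cite{Laz69}.

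\section{Preliminaries}\label{s:prelim}

\subsection{Linear theories}
Fix a field $k$. An \emph{algebra} is a $k$-vector space with a family of multilinear operations of finite arity. A term is \emph{multilinear} in a finite set of variables if it is a linear combination of composites of the operations, in each of which every one of these variables, and no other, occurs exactly once.

\begin{definition}
A \emph{linear theory} is a set of identities $u=0$ with $u$ multilinear. Its category of models is a \emph{linear variety}. The \emph{codimension} $c_n(\V)$ of a linear variety $\V$ is the dimension of the space of multilinear terms in $n$ given variables, modulo the identities of $\V$.
\end{definition}

In characteristic zero, polarisation shows that all varieties of algebras are linear. If $L$ belongs to a linear variety, so does $L\otimes C$ for every commutative associative unital $k$-algebra $C$. The \emph{commutator} $[N,N']$ of two ideals of $L$ is the span of the values $u(a,b;\bar c)$, where $u$ is a multilinear term, $a\in N$, $b\in N'$, and $\bar c$ is a possibly empty tuple of \emph{parameters} in $L$. It is an ideal contained in $N\cap N'$. For Lie algebras it is the usual bracket of ideals.

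\subsection{Epic subalgebras and Beth companions}
Let $\V$ be a variety and $L\in\V$. A subalgebra $H\subseteq L$ \emph{dominates} $y\in L$ if any two homomorphisms $L\to M$ in $\V$ that agree on $H$ also agree on $y$~\cite{Isb66}. It is \emph{epic} if it dominates all of $L$, and then its image in any quotient of $L$ is epic too. An algebra $H\in\V$ is \emph{saturated} if it is not a proper epic subalgebra of any member of $\V$. It is \emph{absolutely closed} if all its embeddings into members of $\V$ are equalisers. So $\V$ is balanced just when all its members are saturated.

A \emph{Beth companion} of $\V$ is a full, replete, mono-reflective subcategory that is balanced, locally finitely presentable, and closed under directed colimits. It is \emph{strong} if all its monomorphisms are regular. A balanced variety is its own Beth companion. We need the following consequences of \cite[Theorems~3.9 and~4.2]{DLR26}.

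\begin{theorem}[Di Liberti--Reggio]\label{t:DLR}
If a variety admits a Beth companion, then its saturated algebras are closed under directed colimits. If it admits a strong Beth companion, then its saturated algebras are absolutely closed.
\end{theorem}

The next lemma is a form of Neumann's argument~\cite{Neu67} with two ideals.

\begin{lemma}\label{l:Neumann}
Let $H$ be an epic subalgebra of $L$ in a linear variety, and let $N,N'$ be ideals with $H+N=L=H+N'$. Then $H+[N,N']=L$.
\end{lemma}

\begin{proof}
Passing to a quotient, we may assume $[N,N']=0$. Then $H\cap N$ is an ideal of $L$: if one argument of an operation lies in $H\cap N$, the others can be changed modulo $N'$, hence into elements of $H$, without affecting the value. In $L/(H\cap N)$, the images of $H$ and $N$ are complementary. The projection onto the former is an endomorphism that agrees with the identity on an epic subalgebra, so it is the identity. Hence $H=L$.
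\end{proof}

\subsection{Varieties of Lie algebras}\label{s:prelim-Lie}
We refer to~\cite{Bah87} for background. Brackets are left-normed, modules are right modules, and $U(L)$ is the enveloping algebra of $L$. We write $\LIE$ for the variety of all Lie algebras.

For a finite non-empty set $S$ of variables, $\Lie_S$ is the space of multilinear Lie polynomials in $S$. A \emph{substitution} $\Lie_S\to\Lie_{S'}$ replaces the variables in $S$ by multilinear monomials whose sets of variables partition $S'$. An \emph{operator} is a linear combination of substitutions, and a \emph{T-ideal} is a family of subspaces $J_S\subseteq \Lie_S$ stable under operators. Whenever we bracket multilinear polynomials, their variables are understood to be disjoint. The map $a\mapsto [a,b]$ is an operator, because
\[
[a,b]=\textstyle\sum_{x\in S} a|_{x\mapsto[x,b]} \qquad (a\in\Lie_S).
\]
For the same reason, the span $J(L)$ of the values of $J$ in a Lie algebra $L$ is an ideal, as is the span $a(L)$ of the values of a single multilinear polynomial.

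Linear varieties correspond bijectively to T-ideals. The free algebra $F$ on a set $X$ in the variety defined by $J$ is graded by multidegree, and its multilinear components are the spaces $F_S\coloneqq\Lie_S/J_S$. Factoring out all the other components gives the \emph{truncated free algebra}
\[
N_X\coloneqq\textstyle\bigoplus_{\emptyset\neq S\subseteq X}F_S,
\]
which is finite-dimensional and nilpotent when $X$ is finite. A substitution from $X$ to $X'$ induces a homomorphism $N_X\to N_{X'}$. A linear variety is \emph{finitely based} if its T-ideal is finitely generated.

The \emph{commutator} $[J,J']$ of T-ideals is spanned by the $[a,b]$ with $a\in J$ and $b\in J'$, so that $[J,J'](L)=[J(L),J'(L)]$. As a T-ideal it is generated by brackets of generators, hence it is finitely generated if $J$ and $J'$ are. If $J$ defines $\W$, then $[J,J]$ defines the variety $\A\W$ of algebras having an abelian ideal with quotient in $\W$. Iterating gives the varieties $\A^s\W$, defined by the derived series of $J$.

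\begin{definition}
A linear variety with T-ideal $P$ is \emph{prime} if it is non-trivial and $[a,b]\in P$ implies $a\in P$ or $b\in P$. We then call $P$ prime as well. The variety is \emph{semiprime} if $[a(\bar x),a(\bar y)]\in P$ implies $a\in P$.
\end{definition}

\begin{lemma}\label{l:Zorn}
Let $\mathcal S$ be a non-empty set of finitely generated T-ideals such that the commutator of any two members contains a member. Every T-ideal that contains no member of $\mathcal S$ lies in a prime T-ideal with the same property.
\end{lemma}

\begin{proof}
By Zorn's Lemma, it lies in a T-ideal $P$ maximal with this property, and $P$ is proper. If $J,J'\not\subseteq P$, then $J+P$ and $J'+P$ contain members of $\mathcal S$. Hence so does $[J,J']+P$, and $[J,J']\not\subseteq P$.
\end{proof}

Every multilinear Lie polynomial in $x_0,\dots,x_n$ can be written as
\[
x_0\cdot w\coloneqq\sum_{\sigma}c_\sigma[x_0,x_{\sigma(1)},\dots,x_{\sigma(n)}],\quad\text{where}\quad w=\sum_\sigma c_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}
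\]
and $\sigma$ ranges over permutations. We call the associative polynomial $w$ a \emph{weak identity} of $\V$ if $x_0\cdot w$ is an identity of $\V$. A module $M$ over $L\in\V$ is a \emph{$\V$-module} if the split abelian extension $L\ltimes M$ lies in $\V$. By multilinearity, this happens exactly when all weak identities of $\V$, evaluated in $L$, act as zero on $M$. For instance, a homomorphism $f\colon L\to M$ in $\V$ makes $M$ a $\V$-module, with $v\cdot x=[v,f(x)]$.

\section{Balancedness and growth}\label{s:growth}

In this section, $\V$ is a linear variety of any signature, over any field. If $I$ is an ideal of $L\in\V$, then $L[t]\subseteq L[t]+I[t^{-1}]$ are subalgebras of $L\otimes k[t,t^{-1}]$, so they belong to $\V$. The next result says that this inclusion is epic when $I$ equals its own commutator in a uniform way and $\V$ has few multilinear terms.

\begin{proposition}\label{p:loop}
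Let $e\geq 0$, and let $I$ be an ideal of $L\in\V$ spanned by values $u(a,b;\bar c)$, where $a,b\in I$ and $u$ is a multilinear term with at most $e$ parameters. If $L[t]$ is not epic in $L[t]+I[t^{-1}]$, then, for all $n\geq1$,
\[
c_{n+1}(\V)+c_{n+2}(\V)+\dots+c_{n+1+en}(\V)\geq B_n .
\]
\end{proposition}

\begin{proof}
Let $f,g\colon L[t]+I[t^{-1}]\to M$ be distinct homomorphisms in $\V$ that agree on $L[t]$, and put $d\coloneqq f-g$. For every multilinear term $u$, every $y$ in the domain, and every tuple $\bar h$ in $L[t]$,
\begin{equation}\label{eq:d}
u(d(y),f(\bar h))=d(u(y,\bar h)).
\end{equation}
Let $j\geq1$ be least such that $d(It^{-j})\neq0$, and write $\delta(y)\coloneqq d(yt^{-j})$ for $y\in I$.

Let $x*y$ stand for any multilinear term in $x$, $y$ and at most $e$ parameter variables. Different occurrences of $*$ may stand for different terms, and have disjoint parameters. Let $\pi$ be a partition of $\{1,\dots,n\}$ into $r$ blocks, ordered by their least elements. A \emph{comb of shape $\pi$} is a term
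\[
(\cdots((x_0*a_1)*a_2)\cdots)*a_r,
\]
where $a_s$ is a left-normed $*$-product of the variables $x_i$ with $i$ in the $s$th block. A comb contains $n$ occurrences of $*$, hence $p\leq en$ parameters, which we name $z_1,\dots,z_p$. By the hypothesis on $I$, the values of the combs of any fixed shape, with all $x_i$ in $I$, span $I$. So for each $\pi$ we can choose a comb $\mu_\pi$ of shape $\pi$ such that $\delta$ is non-zero on one of these values. It suffices to show that the $\mu_\pi$ with a given number $p$ of parameters are linearly independent modulo the identities of $\V$.

Suppose that $\sum\alpha_\pi\mu_\pi=0$ holds in $\V$, with not all $\alpha_\pi$ zero. Among the partitions with non-zero coefficient, let $\rho$ have the largest number of blocks. Pick $y_0,\dots,y_n\in I$ and $\bar c$ in $L$ with $\delta(\mu_\rho(\bar y;\bar c))\neq0$. Define linear maps $\Phi_\pi\colon k[T_1^{\pm1},\dots,T_n^{\pm1}]\to M$ by
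\[
\Phi_\pi(T_1^{m_1}\cdots T_n^{m_n})\coloneqq\mu_\pi\big(\delta(y_0),f(y_1t^{m_1}),\dots,f(y_nt^{m_n});f(\bar c)\big).
\]
Then $\sum\alpha_\pi\Phi_\pi=0$. As $f$ is a homomorphism, the right-hand side above depends only on the sums of the $m_i$ over the blocks of $\pi$. Therefore $\Phi_\pi$ vanishes on all multiples of $1-T_i/T_l$ whenever $i$ and $l$ lie in the same block of $\pi$. Let
\[
q\coloneqq\prod(1-T_i/T_l),
\]
the product being over the pairs with $i$ in an earlier block of $\rho$ than $l$. A partition $\pi\neq\rho$ with $\alpha_\pi\neq0$ does not refine $\rho$, so one of its blocks contains such a pair, and $\Phi_\pi(q)=0$. It follows that $\Phi_\rho(q)=0$.

Now $q-1$ is a signed sum of non-empty products of the fractions $T_i/T_l$. Consider one of them, and let the $s$th block be the earliest block of $\rho$ involved in it. This block occurs only in numerators. So the exponents have sum $0$ over each earlier block, and some sum $m>0$ over the $s$th. By eq.~\eqref{eq:d}, the part of the comb $\mu_\rho$ up to and including $a_s$ evaluates to $d(yt^{m-j})$ for some $y\in I$, which is zero by the choice of $j$. Hence $\Phi_\rho(q-1)=0$, and so $\Phi_\rho(1)=0$. But eq.~\eqref{eq:d} gives $\Phi_\rho(1)=\delta(\mu_\rho(\bar y;\bar c))\neq0$, a contradiction.
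\end{proof}

A variety of algebras with one binary operation is \emph{solvable} if, for some $s$, the product of $2^s$ distinct variables along the complete binary tree is an identity.

\begin{theorem}\label{t:Bell}
Let $\V$ be a balanced linear variety of algebras with one binary operation. Then $\V$ is solvable, or $c_{n+1}(\V)\geq B_n$ for all $n\geq 1$.
\end{theorem}

\begin{proof}
Let $L$ be the colimit of the free $\V$-algebras on the sets $\{x_\nu\mid\nu\in\{0,1\}^s\}$ along the maps $x_\nu\mapsto x_{\nu0}x_{\nu1}$. Then $L$ is spanned by products. If $\V$ is not solvable, $x_\emptyset$ is non-zero at every stage, so $L\neq0$. Apply Proposition~\ref{p:loop} with $I=L$ and $e=0$.
\end{proof}

\begin{theorem}\label{t:fd}
Let $A$ be a finite-dimensional algebra of any signature, and let $\V$ be defined by the multilinear identities of $A$. The following statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
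\item\label{i:fd-bal} $\V$ is balanced;
\item\label{i:fd-solv} the series of ideals $A_0\coloneqq A$, $A_{s+1}\coloneqq[A_s,A_s]$ reaches $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{i:fd-bal} $\IMP$ \ref{i:fd-solv}. The series stabilises at an ideal $I=[I,I]$. Being finite-dimensional, $I$ satisfies the hypothesis of Proposition~\ref{p:loop} for some $e$. Multilinear terms are determined by the maps $A^{\otimes m}\to A$ they induce, so $c_m(\V)\leq(\dim A)^{m+1}$. Since $B_n$ grows faster than any exponential, $A[t]$ is epic in $A[t]+I[t^{-1}]$. Hence $I=0$.

\ref{i:fd-solv} $\IMP$ \ref{i:fd-bal}. The condition $A_s=0$ is a set of multilinear identities, so $L_s=0$ for all $L\in\V$. If $H$ is epic in $L$, then Lemma~\ref{l:Neumann} and induction give $H+L_s=L$.
\end{proof}

\section{Ample subvarieties}\label{s:ample}

From here until Section~\ref{s:examples}, all varieties are linear varieties of Lie algebras. This section proves the sufficient conditions for balancedness.

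\begin{definition}
A subvariety $\W$ of $\V$ is \emph{ample in $\V$} if $\A\W\subseteq\V$.
\end{definition}

The first part of the following lemma is a weak form of Shmel'kin's embedding theorem~\cite{Shm73}.

\begin{lemma}\label{l:ample}
A subvariety $\W\subseteq\V$ is ample if, and only if, all modules over all members of $\W$ are $\V$-modules. In that case, every subalgebra of a member of $\W$ is an equaliser in $\V$.
\end{lemma}

\begin{proof}
The condition is necessary because $L\ltimes M\in\A\W$ for $L\in\W$. Conversely, let $N$ be an abelian ideal of $E$ with $L\coloneqq E/N\in\W$, and embed $N$ in an injective $L$-module $M$. Since $H^2(L,M)=0$, the induced extension of $L$ by $M$ splits. So $E$ embeds in $L\ltimes M$, which lies in $\V$.

Given $H\subseteq L\in\W$, put $M\coloneqq U(L)/HU(L)$ and let $D(x)$ be the class of $x\in L$ in $M$. Both $x\mapsto(x,0)$ and $x\mapsto(x,D(x))$ are homomorphisms $L\to L\ltimes M$. Their equaliser is $L\cap HU(L)$, which is $H$ by the Poincar\'e--Birkhoff--Witt (PBW) theorem.
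\end{proof}

Joins are taken among linear varieties, so they correspond to intersections of T-ideals. The empty join is the trivial variety.

\begin{proposition}\label{p:sufficient}
Suppose that $\W_1,\dots,\W_r$ are ample in $\V$, and $\V\subseteq\A^s(\W_1\vee\dots\vee\W_r)$ for some $s$. Then $\V$ is balanced.
\end{proposition}

\begin{proof}
Let $J_i$ be the T-ideal of $\W_i$, let $J$ be the intersection of the $J_i$, and let $H$ be epic in $L\in\V$. The image of $H$ in $L/J_i(L)$ is epic, and it is an equaliser by Lemma~\ref{l:ample}. Hence $H+J_i(L)=L$. Since $J$ contains $[J_1,\dots,J_r]$, Lemma~\ref{l:Neumann} gives $H+J(L)=L$ (for $r=0$ this is trivial). By the same lemma, $H+N=L$ for each term $N$ of the derived series of $J(L)$. The $s$th term is zero, so $H=L$.
\end{proof}

\begin{proposition}\label{p:compact}
If $\V$ is finitely based and all its prime subvarieties are ample, then $\V$ satisfies the hypothesis of Proposition~\ref{p:sufficient}.
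\end{proposition}

\begin{proof}
Let $T$ be the T-ideal of $\V$. Consider the T-ideal of all polynomials and the finitely generated T-ideals $J$ with $T\subseteq[J,J]$, and let $\mathcal S$ be the closure of this set under commutators. All members of $\mathcal S$ are finitely generated.

If $P\supseteq T$ is prime, then $T\subseteq[P,P]$. As $T$ is finitely generated, $T\subseteq[J,J]$ for some finitely generated $J\subseteq P$. So every such $P$ contains a member of $\mathcal S$, and by Lemma~\ref{l:Zorn} so does $T$. This member is an iterated commutator of the T-ideal of all polynomials and of finitely many T-ideals $J_1,\dots,J_r$ defining ample subvarieties. It therefore contains a term of the derived series of $J_1\cap\dots\cap J_r$.
\end{proof}

\section{Epimorphisms from prime subvarieties}\label{s:prime}

The aim of this section is the following converse to the preceding results.

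\begin{proposition}\label{p:necessary}
Let $k$ be algebraically closed. If $\V$ has a prime subvariety that is not ample, then some locally nilpotent algebra in $\V$ is not saturated.
\end{proposition}

We first extract a non-zero tensor from a weak identity. We then turn this tensor into a scalar by extending the base field to $k((t))$, and finally build an algebra over $k[[t]]$ in which the resulting relation forces the inversion of $t$ to be epic.

Let $w=\sum c_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}$ with $n\geq1$. For a set $S$ of variables, write $x_{\sigma|S}$ for the subword of $x_{\sigma(1)}\cdots x_{\sigma(n)}$ formed by the letters in $S$. Given an ordered partition $\pi=(S_1,\dots,S_r)$ of $\{x_1,\dots,x_n\}$, set
\[
w_\pi\coloneqq\sum_\sigma c_\sigma\, x_{\sigma|S_1}\otimes\dots\otimes x_{\sigma|S_r}.
\]
This is the component of multidegree $(S_1,\dots,S_r)$ of the iterated coproduct of $w$.

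\begin{lemma}\label{l:symbol}
Let $F$ be the free algebra on $x_1,\dots,x_n$ in some variety, and suppose $w\neq0$ in $U(F)$. For some $\pi$, the image of $w_\pi$ in $U(F)^{\otimes r}$ is a non-zero element of $F_{S_1}\otimes\dots\otimes F_{S_r}$.
\end{lemma}

\begin{proof}
Expand $w$ in the PBW basis attached to an ordered multihomogeneous basis of $F$. The factors of each monomial that occurs are multilinear, and their sets of variables partition $\{x_1,\dots,x_n\}$. Let $\pi$ be such a partition with the largest number of blocks. A monomial contributes to $w_\pi$ only if its partition refines $\pi$, hence equals $\pi$ up to order. It then contributes the tensor product of its factors, arranged according to $\pi$. Different monomials give different basis tensors.
\end{proof}

Write $K\coloneqq k((t))$ and $O\coloneqq k[[t]]$. Tensor products without a subscript are over $k$.

\begin{lemma}\label{l:scalars}
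Let $k$ be algebraically closed, let $P$ be a prime T-ideal, put $F_S=\Lie_S/P_S$, and let $0\neq\tau\in F_{S_1}\otimes\dots\otimes F_{S_r}$. There exist
\begin{enumerate}[label=(\roman*)]
\item a T-ideal $Q$ over $K$ with $Q_S\cap\Lie_S=P_S$ for all $S$, so that $F_S$ embeds in $F^K_S\coloneqq(K\otimes\Lie_S)/Q_S$;
\item operators $\theta_s\colon F_{S_s}\to F_{S'_s}$ and non-zero elements $g_s\in F_{S'_s}$, for $1\leq s\leq r$;
\item a non-zero tensor $\phi=\sum_\alpha\phi_{\alpha1}\otimes\dots\otimes\phi_{\alpha r}\in K^{\otimes r}$,
\end{enumerate}
such that the following holds in $F^K_{S'_1}\otimes\dots\otimes F^K_{S'_r}$:
\begin{equation}\label{eq:scalar}
(\theta_1\otimes\dots\otimes\theta_r)\tau=\sum_\alpha\phi_{\alpha1}g_1\otimes\dots\otimes\phi_{\alpha r}g_r.
\end{equation}
\end{lemma}

\begin{proof}
We begin by adapting the construction of the extended centroid \cite{Mar69,EMO75}. In this proof, an \emph{ideal} is a family of subspaces $J_S\subseteq F_S$ stable under operators. By primeness, any two non-zero ideals have non-zero commutator, hence non-zero intersection. A \emph{multiplier} is a family of linear maps $\lambda\colon J_S\to F_S$, defined on a non-zero ideal and commuting with operators. As brackets are operators, $\lambda[a,b]=[\lambda a,b]$ if $a\in J$, and $\lambda[a,b]=[a,\lambda b]$ if $b\in J$.

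If $\lambda a=0$ for some $a\neq0$, then $[a,\lambda b]=0$ for all $b\in J$, so $\lambda=0$. Thus a non-zero multiplier is injective, and its inverse is a multiplier. Identify multipliers that agree on a non-zero ideal. The sum of $\lambda$ and $\mu$ is defined on the intersection of their domains. Their composites are defined on the commutator of their domains, where
\[
\lambda\mu[a,b]=[\lambda a,\mu b]=\mu\lambda[a,b].
\]
So the multipliers form a field $C$ containing $k$.

Let $R_S\subseteq C\otimes F_S$ consist of the elements $\sum\lambda_i\otimes a_i$ such that $\sum[a_i,\lambda_ib]=0$ for all $b$ in some non-zero ideal. The $R_S$ are $C$-subspaces, and are stable under operators. By primeness they contain no non-zero element $1\otimes a$. They contain $1\otimes\lambda g-\lambda\otimes g$ whenever $g$ is in the domain of $\lambda$. Hence $F_S$ embeds in $(C\otimes F_S)/R_S$, and there each multiplier acts as the corresponding scalar.

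Next, the \emph{supports} of a tensor are the smallest subspaces $E_1,\dots,E_r$ such that it lies in $E_1\otimes\dots\otimes E_r$. Choose operators for which $\tau'\coloneqq(\theta_1\otimes\dots\otimes\theta_r)\tau$ is non-zero and has supports $E_s$ of least total dimension. Suppose an operator $\theta$ does not vanish on $E_s$. Applying it to the $s$th factor of $\tau'$ gives a non-zero tensor, whose $s$th support is $\theta E_s$ and whose other supports have not grown. So $\theta$ is injective on $E_s$.

Pick $0\neq g_s\in E_s$. For $a\in E_s$, we have just seen that $\theta g_s=0$ implies $\theta a=0$. Therefore $\theta g_s\mapsto\theta a$ is a well-defined multiplier $\lambda_s(a)$ on the ideal generated by $g_s$, and it sends $g_s$ to $a$. The maps $\lambda_s\colon E_s\to C$ are $k$-linear and injective. Let $C_0$ be the subfield of $C$ generated over $k$ by their images.

The field $C_0$ is finitely generated, and so it embeds in $K$ over $k$. Indeed, as $k$ is algebraically closed, $C_0$ is the fraction field of the local ring of an algebraic variety at a smooth $k$-point. This ring lies in $k[[u_1,\dots,u_m]]$ and is algebraic over $k[u_1,\dots,u_m]$, where the $u_i$ are local parameters. Since $K$ has infinite transcendence degree over $k$, we can send the $u_i$ to algebraically independent elements of $tO$. The resulting homomorphism is injective on $k[u_1,\dots,u_m]$, hence on the local ring.

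Finally, let $Q_S$ be the kernel of
\[
K\otimes\Lie_S\to K\otimes_{C_0}\big((C_0\otimes F_S)/(R_S\cap(C_0\otimes F_S))\big).
\]
Then $Q$ is a T-ideal over $K$ with $Q_S\cap \Lie_S=P_S$, and $a=\lambda_s(a)g_s$ in $F^K_{S'_s}$ for all $a\in E_s$. So eq.~\eqref{eq:scalar} holds with $\phi\coloneqq(\lambda_1\otimes\dots\otimes\lambda_r)\tau'\neq0$.
\end{proof}

\begin{lemma}\label{l:tree}
Let $Q$ and $g_1,\dots,g_r$ be as in Lemma~\ref{l:scalars}. There are a locally nilpotent Lie $K$-algebra $L$ satisfying $Q$, a $K$-ideal $I$ of $L$, and an $O$-subalgebra $H$ of $L$ such that
\[
I=[I,I]=[I,g_s(L)]\ \text{ for all } s,\qquad KH=L,\qquad I\not\subseteq H.
\]
\end{lemma}

\begin{proof}
Put $g\coloneqq[g_1,\dots,g_r]$. For each binary word $\nu$, take a variable $y_\nu$ and a fresh copy $\bar x_\nu$ of the variables of $g$. Let $X_n$ consist of the $y_\nu$ with $|\nu|=n$ and the $\bar x_\nu$ with $|\nu|<n$. Let $L$ be the colimit of the truncated free algebras $N_{X_n}$ of the $K$-variety defined by $Q$, along the substitutions
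\[
y_\nu\mapsto[y_{\nu0},[y_{\nu1},g(\bar x_\nu)]]
\]
that fix the remaining variables. At each stage, the image of $y_\emptyset$ is a bracket of variables and copies of $g$, in disjoint variables. It lies outside $P$ by primeness, hence outside $Q$. So the ideal $I$ generated by all the $y_\nu$ is non-zero. The ideal $[I,[I,g(L)]]$ contains every $y_\nu$, and thus equals $I$. Since $g(L)\subseteq g_s(L)$, this gives the required equalities.

The images $L_n$ of the $N_{X_n}$ form a chain of finite-dimensional nilpotent subalgebras with union $L$. Call a \emph{lattice} of $L_n$ an $O$-subalgebra that is finitely generated as an $O$-module and spans $L_n$ over $K$. By nilpotency, every finite subset of $L_n$ lies in a lattice. Start with any lattice $H_0$ of $L_0$. Given a lattice $H_n$ of $L_n$, choose a lattice $\Lambda\supseteq H_n$ of $L_{n+1}$, and $m\geq0$ with $t^m(\Lambda\cap L_n)\subseteq H_n$. Then $H_{n+1}\coloneqq H_n+t^m\Lambda$ is a lattice, and $H_{n+1}\cap L_n=H_n$. The union $H$ of the $H_n$ spans $L$. As $H\cap L_n=H_n$, it contains no non-zero $K$-subspace, so $I\not\subseteq H$.
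\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:necessary}]
Let $\W\subseteq\V$ be prime and not ample, with T-ideal $P$. By Lemma~\ref{l:ample}, some weak identity $w=\sum c_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}$ of $\V$ is non-zero in $U(F)$, where $F$ is the free $\W$-algebra on $x_1,\dots,x_n$. Here $n\geq1$, as $\V$ is non-trivial. Let $\tau\in F_{S_1}\otimes\dots\otimes F_{S_r}$ be the non-zero tensor $w_\pi$ given by Lemma~\ref{l:symbol}, and apply Lemmas~\ref{l:scalars} and~\ref{l:tree} to it.

Regarded as a $k$-algebra, $L$ belongs to $\W$. Hence $E\coloneqq H+I$ belongs to $\V$, and $H$ is a proper locally nilpotent subalgebra of $E$. We show that it is epic. Let $f_1,f_2\colon E\to M$ be homomorphisms in $\V$ that agree on $H$, and put $d\coloneqq f_1-f_2$. These maps are only assumed to be $k$-linear. Make $M$ a $\V$-module over $E$ through $f_1$. Then
\begin{equation}\label{eq:equivariant}
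d(y)\cdot h=d([y,h])\qquad(y\in E,\ h\in H).
\end{equation}

Call $v\in M$ \emph{smooth} if $v\cdot t^aH=0$ for some $a\geq0$. For each $y\in E$ there is $m\geq 0$ with $t^my\in H$, and then $[y,t^{a+m}H]\subseteq t^aH$ for all $a\geq0$. By eq.~\eqref{eq:equivariant}, every $d(y)$ is smooth. The formula $(v\cdot y)\cdot h=(v\cdot h)\cdot y+v\cdot[y,h]$ shows that the smooth vectors form an $E$-submodule.

\begin{claim}
The ideal $I$ annihilates every smooth vector.
\end{claim}

\begin{proof}[Proof of Claim]
Fix a smooth vector $v$. For $y_1,\dots,y_r\in I$, form the series
\[
Y(y_1,\dots,y_r)\coloneqq\sum_{m\in\Z^r}v\cdot(t^{m_1}y_1)\cdots(t^{m_r}y_r)\;z_1^{-m_1}\cdots z_r^{-m_r}.
\]
Once $m_1,\dots,m_{s-1}$ are fixed, smoothness makes the coefficient vanish for all large $m_s$, whatever the later exponents. So the series lies in $M((z_r))\cdots((z_1))$, which is a vector space over the field $\FF\coloneqq k((z_r))\cdots((z_1))$. The map $Y$ is $k$-multilinear.

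If $u$ is smooth, $y\in I$ and $\psi=\sum\psi_lt^l\in K$, then $u\cdot(t^m\psi y)=\sum_l\psi_l\,u\cdot(t^{m+l}y)$. The sum is finite, because $u$ is annihilated by $t^aOy$ for large $a$. Comparing coefficients, we get
\begin{equation}\label{eq:semilinear}
Y(y_1,\dots,\psi y_s,\dots,y_r)=\psi(z_s)\,Y(y_1,\dots,y_r).
\end{equation}
Let $E$ act on series coefficientwise. Given $x\in L$, for all large $a$ we have $t^ax\in H$ and $v\cdot t^ax=0$. The Leibniz rule and eq.~\eqref{eq:semilinear} then give
\begin{equation}\label{eq:Leibniz}
Y(y_1,\dots,y_r)\cdot t^ax=\sum_{s=1}^rz_s^a\,Y(y_1,\dots,[y_s,x],\dots,y_r).
\end{equation}

Now assign arbitrary values in $L$ to $x_1,\dots,x_n$. For a map $\beta\colon\{x_1,\dots,x_n\}\to\{1,\dots,r\}$, write
\[
Y_\beta\coloneqq\sum_\sigma c_\sigma\,Y\big(y_1\cdot x_{\sigma|\beta^{-1}(1)},\dots,y_r\cdot x_{\sigma|\beta^{-1}(r)}\big),
\]
where words act on $I$ by iterated brackets. As $M$ is a $\V$-module, repeated use of eq.~\eqref{eq:Leibniz} shows that, for all sufficiently large $a_1,\dots,a_n$,
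\[
0=Y(y_1,\dots,y_r)\cdot w(t^{a_1}x_1,\dots,t^{a_n}x_n)=\sum_\beta z_{\beta(x_1)}^{a_1}\cdots z_{\beta(x_n)}^{a_n}\,Y_\beta.
\]
Let each $a_i$ range over the same $r$ consecutive large integers. The matrix of this linear system is the $n$th Kronecker power of the matrix $(z_s^{a})$, which is invertible over $\FF$ by Vandermonde's formula. Hence all $Y_\beta$ vanish.

Take $\beta$ with fibres $S_1,\dots,S_r$. Since $L\in\W$ and $w_\pi=\tau$ in $U(F)^{\otimes r}$, the equation $Y_\beta=0$ says that, for every assignment of values in $L$ to the variables, $\tau$ is annihilated by the $k$-linear map
\[
b_1\otimes\dots\otimes b_r\mapsto Y([y_1,b_1],\dots,[y_r,b_r]).
\]
The sets $S_s$ are disjoint and the assignment is arbitrary. So the same is true of $(\theta_1\otimes\dots\otimes\theta_r)\tau$, with independent assignments in the $r$ factors. As $L$ satisfies $Q$, eqs.~\eqref{eq:scalar} and~\eqref{eq:semilinear} turn this into
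\[
\Big(\sum_\alpha\phi_{\alpha1}(z_1)\cdots\phi_{\alpha r}(z_r)\Big)\,Y([y_1,g_1],\dots,[y_r,g_r])=0.
\]
The map $K^{\otimes r}\to\FF$ that sends $t$ to $z_s$ in the $s$th factor is injective, because the coefficient functionals separate the points of $K$. So the scalar in parentheses is non-zero, and we can divide by it.

The elements $[y,g_s(\bar x)]$ span $I$ over $K$, and also over $k$, since scalars can be absorbed into $y$. Therefore $Y$ vanishes identically. Its constant term gives $v\cdot y_1\cdots y_r=0$ for all $y_1,\dots,y_r\in I$. As $I=[I,I]$, each element of $I$ is a sum of brackets of $r$ elements of $I$, so it acts as a combination of such products. Hence $v\cdot I=0$.
\end{proof}

By the claim and eq.~\eqref{eq:equivariant}, $d([y,h])=0$ for all $y\in I$ and $h\in I\cap H$. Every bracket of two elements of $I$ has this form, because $[y,y']=[t^{-m}y,t^my']$. So $d$ vanishes on $[I,I]=I$, and $f_1=f_2$.
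\end{proof}

\section{Beth companions of varieties of Lie algebras}\label{s:main}

Two more ingredients are needed for the classification. The first explains why it matters that the algebra in Proposition~\ref{p:necessary} is locally nilpotent.

\begin{lemma}\label{l:nilpotent}
Every nilpotent algebra in $\V$ is saturated.
\end{lemma}

\begin{proof}
Let $H$ be nilpotent and epic in $L$. We argue by induction on the class of $H$. If $H=0$, the identity and zero maps of $L$ coincide, so $L=0$. Otherwise, let $Z$ be the centre of $H$. For $z\in Z$, the map $x\mapsto x+\epsilon[x,z]$ is a homomorphism $L\to L\otimes k[\epsilon]/(\epsilon^2)$ that agrees with the inclusion on $H$, hence on $L$. So $Z$ is central in $L$. Then $H/Z$ is epic in $L/Z$, and the two are equal by induction.
\end{proof}

The second removes the assumption that $k$ is algebraically closed. Write $\V_{k'}$ for the variety defined over an extension $k'$ of $k$ by the multilinear identities of $\V$, and put $\Vb\coloneqq\V_{\kb}$. Restriction of scalars sends $\V_{k'}$ into $\V$.

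\begin{lemma}\label{l:descent}
Let $k$ be perfect. The following statements hold:
\begin{enumerate}[label=(\roman*)]
\item\label{i:down} if $\Vb$ is balanced, then so is $\V$;
\item\label{i:restrict} an epic subalgebra $H\subseteq E$ in $\Vb$ is also epic in $\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{i:down} Extension of scalars is left adjoint to restriction, so it preserves epimorphisms. It also reflects surjectivity.

\ref{i:restrict} For each finite Galois extension $k'\subseteq\kb$ of $k$, let $D_{k'}$ be the pushout of $H\into E$ along itself in $\V_{k'}$. The directed colimit of the $D_{k'}$ belongs to $\Vb$. The two maps from $E$ to it are $\kb$-linear and agree on $H$, so they are equal. Hence each $y\in E$ is dominated by $H$ in $\V_{k'}$ for some such $k'$.

Now $k'\otimes E$ is the product of the finitely many algebras $E^\gamma$ obtained from $E$ by twisting the scalars by $\gamma\in\mathrm{Gal}(k'/k)$. Likewise $k'\otimes H=\prod H^\gamma$, and all components of $1\otimes y$ are equal to $y$. Twisting preserves $\V_{k'}$, whose defining identities have coefficients in $k$. So $H^\gamma$ dominates $y$ in each factor $E^\gamma$, and therefore $k'\otimes H$ dominates $1\otimes y$. Extending two homomorphisms in $\V$ to $k'$, we conclude that $H$ dominates $y$ in $\V$.
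\end{proof}

\begin{theorem}\label{t:main}
Let $\V$ be a finitely based linear variety of Lie algebras over a perfect field; for instance, any finitely based variety of Lie algebras in characteristic zero. The following statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item\label{i:balanced} $\V$ is balanced;
\item\label{i:companion} $\V$ admits a Beth companion;
\item\label{i:locnil} every locally nilpotent algebra in $\V$ is saturated;
\item\label{i:primes} $\A\W\subseteq\Vb$ for every prime subvariety $\W$ of $\Vb$;
\item\label{i:sandwich} there are $r,s\geq0$ and linear varieties $\W_1,\dots,\W_r$ over $\kb$ such that
\[
\A\W_1\vee\dots\vee\A\W_r\ \subseteq\ \Vb\ \subseteq\ \A^s(\W_1\vee\dots\vee\W_r).
\]
\end{enumerate}
The implications \ref{i:sandwich} $\IMP$ \ref{i:balanced} $\IMP$ \ref{i:companion} $\IMP$ \ref{i:locnil} $\IMP$ \ref{i:primes} hold even if $\V$ is not finitely based.
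\end{theorem}

\begin{proof}
\ref{i:balanced} $\IMP$ \ref{i:companion}. The variety $\V$ is its own Beth companion.

\ref{i:companion} $\IMP$ \ref{i:locnil}. A locally nilpotent algebra is a directed union of nilpotent ones. Apply Lemma~\ref{l:nilpotent} and Theorem~\ref{t:DLR}.

\ref{i:locnil} $\IMP$ \ref{i:primes}. If \ref{i:primes} fails, Proposition~\ref{p:necessary} gives a locally nilpotent proper epic subalgebra in $\Vb$. It remains epic in $\V$ by Lemma~\ref{l:descent}\ref{i:restrict}.

\ref{i:primes} $\IMP$ \ref{i:sandwich}. This is Proposition~\ref{p:compact}, applied to $\Vb$.

\ref{i:sandwich} $\IMP$ \ref{i:balanced}. Combine Proposition~\ref{p:sufficient} and Lemma~\ref{l:descent}\ref{i:down}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{p:compact} shows that balancedness has a finite certificate. If $T$ is the T-ideal of $\Vb$, the certificate consists of finitely generated T-ideals $J_i$ with $T\subseteq[J_i,J_i]$, and an iterated commutator of these and of the T-ideal of all polynomials that lies in $T$. Inclusions between finitely generated T-ideals are checked by finite-dimensional linear algebra. So the finite sets of identities that define a balanced variety of Lie algebras over $\Q$ form a recursively enumerable set.
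\end{remark}

In the next two corollaries, $k$ is perfect and no finite basis is assumed.

\begin{corollary}\label{c:semiprime}
The only non-trivial semiprime linear variety of Lie algebras that admits a Beth companion, and hence the only balanced one, is $\LIE$.
\end{corollary}

\begin{proof}
The variety $\LIE$ is ample in itself, hence balanced. Suppose that $\V\neq\LIE$ is non-trivial and admits a Beth companion. Let $x_0\cdot w$ be a non-zero multilinear identity of $\V$ with the least possible number $n+1\geq2$ of variables. Lemma~\ref{l:symbol}, applied to the free Lie algebra, gives a non-zero tensor $w_\pi=\sum_\alpha a_{\alpha1}\otimes\dots\otimes a_{\alpha r}$ with $a_{\alpha s}\in\Lie_{S_s}$. Put
\[
a\coloneqq\textstyle\sum_\alpha[a_{\alpha1},\dots,a_{\alpha r}].
\]
In the associative expansion of $a$, the words that list first $S_1$, then $S_2$, and so on, add up to $\sum_\alpha a_{\alpha1}\cdots a_{\alpha r}\neq0$. So $a\neq0$. As $a$ has only $n$ variables, it is not an identity of $\V$.

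Let $\W\subseteq\Vb$ be prime, with free algebra $F$. By Theorem~\ref{t:main} and Lemma~\ref{l:ample}, $w$ vanishes in $U(F)$. Hence $w_\pi$ vanishes in $F^{\otimes r}$, and $a$ is an identity of $\W$. By Lemma~\ref{l:Zorn}, some term of the derived series of the T-ideal generated by $a$ consists of identities of $\Vb$, and so the same holds over $k$. Therefore $\V$ is not semiprime.
\end{proof}

This yields a converse to the Lie algebra version of Neumann's theorem.

\begin{corollary}\label{c:hereditary}
For a linear variety $\V$ of Lie algebras, the following statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item\label{i:solv} $\V$ is solvable;
\item\label{i:her-bal} all linear subvarieties of $\V$ are balanced;
\item\label{i:her-comp} all linear subvarieties of $\V$ admit a Beth companion.
\end{enumerate}
\end{corollary}

\begin{proof}
\ref{i:solv} $\IMP$ \ref{i:her-bal} is Proposition~\ref{p:sufficient} with $r=0$, and \ref{i:her-bal} $\IMP$ \ref{i:her-comp} is clear.

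\ref{i:her-comp} $\IMP$ \ref{i:solv}. Suppose $\V$ is not solvable. We may assume $\V\neq\LIE$, because the multilinear identities of the perfect algebra $\slt_3$ define a proper non-solvable subvariety of $\LIE$. Apply Lemma~\ref{l:Zorn} to the derived series of the T-ideal of all polynomials. It yields a prime subvariety of $\V$, which has no Beth companion by Corollary~\ref{c:semiprime}.
\end{proof}

\section{Strong Beth companions}\label{s:strong}

Strong Beth companions can be classified over any field, without a finite basis. For $c\geq0$, let $\Nil_c$ be the variety of all nilpotent Lie algebras of class at most $c$. The implication \ref{i:strong-comp} $\IMP$ \ref{i:list} below uses a zigzag in the spirit of \cite{Isb66,Mag98b}. The positive statement about $\Nil_c$ is closely related to the amalgamation theorem for filtered nilpotent Lie algebras in~\cite{dEMRS25}; we give a direct proof.

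\begin{theorem}\label{t:strong}
For a linear variety $\V$ of Lie algebras, the following statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item\label{i:SES} every monomorphism in $\V$ is regular;
\item\label{i:strong-comp} $\V$ admits a strong Beth companion;
\item\label{i:list} $\V=\LIE$, or $\V=\Nil_c$ for some $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{i:SES} $\IMP$ \ref{i:strong-comp}. The variety $\V$ is its own strong Beth companion.

\ref{i:strong-comp} $\IMP$ \ref{i:list}. By Theorem~\ref{t:DLR} and Lemma~\ref{l:nilpotent}, the nilpotent algebras in $\V$ are absolutely closed. Let $w$ be a weak identity of $\V$ in $x_1,\dots,x_n$, and fix distinct $i,j\in\{1,\dots,n\}$. Write $w=w'+w''$, where $w'$ collects the words in which $x_i$ precedes $x_j$. We show that $w'$ is a weak identity.

Let $X\coloneqq\{x_0,\dots,x_n\}$. In the truncated free $\V$-algebra $N_X$, consider the subalgebra
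\[
H\coloneqq\textstyle\bigoplus\{F_S\mid |S\cap\{x_i,x_j\}|\leq|S\cap\{x_0\}|\}.
\]
Let $f_1,f_2\colon N_X\to M$ agree on $H$. Evaluate $x_0\cdot w$ in $M$ by sending $x_i$ to $f_1(x_i)$, $x_j$ to $f_2(x_j)$, and every other variable to its common image. In a monomial of $x_0\cdot w'$, the part before $x_j$ lies in $H$. It evaluates to its image under $f_1$, which is also its image under $f_2$. So the whole monomial evaluates to its image under $f_2$. Symmetrically, the monomials of $x_0\cdot w''$ evaluate to their images under $f_1$. Hence
\[
0=f_2(x_0\cdot w')+f_1(x_0\cdot w'')=f_2(x_0\cdot w')-f_1(x_0\cdot w').
\]
As $H$ is an equaliser, $x_0\cdot w'\in H\cap F_X=0$, as required.

Repeating this for all pairs, we find that each word occurring in $w$ is a weak identity. If $\V\neq\LIE$, choose $w\neq0$ with $n$ minimal. Then $\V\subseteq\Nil_n$. All non-zero multilinear identities of $\V$ have more than $n$ variables, so they hold in $\Nil_n$. Thus $\V=\Nil_n$.

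\ref{i:list} $\IMP$ \ref{i:SES}. For $\LIE$, use Lemma~\ref{l:ample}. Let $H\subseteq L\in\Nil_c$. Choose a basis of $L$ that contains a basis of $H$ and of each term of the lower central series, and order it so that the elements of $H$ come first. Give each basis element the weight $i\leq c$ of the last term of the series that contains it. The PBW straightening rule never lowers total weight. So the ordered monomials of weight greater than $c$ span an ideal $U_{>c}$ of $U\coloneqq U(L)$, which contains all products of $c+1$ elements of $L$. Put
\[
M\coloneqq LU/(HU+U_{>c}).
\]
Products of $c$ elements of $L$ annihilate $M$, so $L\ltimes M\in\Nil_c$. The subspace $HU+U_{>c}$ is spanned by the ordered monomials that start in $H$ or have weight greater than $c$. It therefore meets $L$ in $H$. As in Lemma~\ref{l:ample}, $H$ is the equaliser of two homomorphisms $L\to L\ltimes M$.
\end{proof}

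\section{Examples}\label{s:examples}

In this section, $k$ has characteristic zero.

\subsubsection*{Commutative, Novikov and associative algebras}
For commutative associative algebras, $c_3=1$ while $B_2=2$, and Proposition~\ref{p:loop} recovers the epimorphism $k[t]\into k[t,t^{-1}]$. Novikov algebras have $c_n=\binom{2n-2}{n-1}$~\cite{Dzh11}. By Theorem~\ref{t:Bell}, no non-solvable variety of Novikov algebras is balanced. Associative algebras satisfy $c_{n+1}=(n+1)!\geq B_n$ and are not balanced, so the bound in Theorem~\ref{t:Bell} is necessary but not sufficient.

\subsubsection*{Abelian extensions}
For any variety $\W$ of Lie algebras, every variety between $\A\W$ and some $\A^s\W$ is balanced, by Proposition~\ref{p:sufficient}. In particular, every proper variety of Lie algebras lies in a proper balanced one.

Let $\W$ be generated by $\slt_2$, so that $c_m(\W)\leq3^{m+1}\leq9^m$. By Proposition~\ref{p:loop}, $\slt_2[t]$ is epic in $\slt_2[t,t^{-1}]$ within $\W$, as stated in the introduction. Let $F$ be the free $\W$-algebra on $n$ generators. By the PBW theorem, the multilinear part of $U(F)$ has dimension
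\[
\sum_\pi\prod_{S\in\pi}c_{|S|}(\W)\leq9^nB_n,
\]
where $\pi$ ranges over the partitions of the generators. The variety $\A\W$ is generated by split extensions, by the proof of Lemma~\ref{l:ample}. So a multilinear polynomial in $n+1$ variables is an identity of $\A\W$ as soon as it holds in $\W$ and, for each $i$, its expression as $x_i\cdot w_i$ has $w_i=0$ in $U(F)$. Together with Theorem~\ref{t:Bell}, this gives
\[
B_n\leq c_{n+1}(\A\W)\leq(n+10)\,9^nB_n.
\]
Thus Theorem~\ref{t:Bell} is optimal up to an exponential factor.

\subsubsection*{Simple Lie algebras}
A simple Lie algebra $L$ generates a prime variety, since $a(L)=L$ for every multilinear polynomial $a$ that is not an identity of $L$. Hence any non-empty family of simple Lie algebras generates a non-trivial semiprime variety. If the family satisfies a common non-trivial identity, this variety has no Beth companion, by Corollary~\ref{c:semiprime}. An infinite-dimensional example is the algebra of polynomial vector fields on the line.

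\subsubsection*{Finite-dimensional Lie algebras}
Let $\V$ be a non-solvable variety of Lie algebras with a Beth companion. By Lemma~\ref{l:Zorn} and Theorem~\ref{t:main}, $\Vb$ contains $\A\W$ for some prime variety $\W$. The variety $\A\W$ is balanced and not solvable, and codimensions are unchanged by extension of scalars. So $c_{n+1}(\V)\geq B_n$ for all $n$. Consequently, the variety generated by a finite-dimensional Lie algebra admits a Beth companion if, and only if, the algebra is solvable.

\end{document}
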